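\documentclass{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{The Mountain Pass Level is the Threshold for Blow-up: Schr\"odinger Equations with Small Mass on Star-shaped Bounded Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing Sobolev critical Schr\"odinger equation on a star-shaped bounded domain of $\R^N$, $N\ge3$. For small mass, we show that the states below the mountain pass level form two invariant sets. All solutions are global in the first one and blow up in finite time in the second one. Consequently the mountain pass standing waves of small mass are strongly unstable. We also construct solutions for all data in $H^1_0$, and prove that the set of normalized ground states is orbitally stable. Song and Zou conjectured both the stability and the strong instability. The threshold theorem holds as well for every $L^2$-supercritical, Sobolev subcritical power. In that case $A\varphi_\omega$ blows up for every $A>1$ when $\varphi_\omega$ is a least action solution of large frequency.
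\end{abstract}

\section{Introduction}

The subject of this paper is the long time behaviour of solutions to
\begin{equation}\label{nls}
\left\{
\begin{aligned}
& i\partial_tu+\Delta u+|u|^{2^*-2}u+a|u|^{p-2}u=0\quad\text{in }\Omega,\\
& u=0\quad\text{on }\partial\Omega,\qquad u(0)=u_0\in H^1_0(\Omega,\mathbb C),
\end{aligned}\right.
\end{equation}
where $N\ge3$, $2<p<2^*=2N/(N-2)$ and $a\in\R$. Unless stated otherwise, $\Omega\subset\R^N$ is smooth, bounded and star-shaped about the origin. The positive standing waves $e^{-i\lambda t}\varphi$ of mass $c$ solve the normalized version of the Br\'ezis--Nirenberg problem \cite{BN},
\begin{equation}\label{stat}
-\Delta\varphi-\varphi^{2^*-1}-a\varphi^{p-1}=\lambda\varphi,\qquad 0<\varphi\in H^1_0(\Omega),\qquad\int_\Omega\varphi^2dx=c .
\end{equation}

Noris, Tavares and Verzini \cite{NTV2} found a solution of \eqref{stat} which is a local minimizer of the energy. Song and Zou \cite{SZ} obtained a normalized ground state and a second solution of mountain pass (M-P) type; see also \cite{PVY,CLY}. They conjectured that the set of ground states is orbitally stable and that the M-P solution is unstable by finite time blow-up. They also noted that there is no local theory for \eqref{nls} in $H^1_0$, because Strichartz estimates on bounded domains lose derivatives.

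On $\R^N$, the link between an M-P level and blow-up is classical \cite{BC,KM}. It goes back to the potential wells of Payne and Sattinger \cite{PS}. For small mass and a decaying potential, see \cite{Na,MMS}. Much less is known on bounded domains, even for Sobolev subcritical powers. Kavian \cite{Ka} proved blow-up for negative energy on star-shaped domains. On a ball, the orbital stability and instability of the positive solutions $\varphi_\omega$ were studied in \cite{FM,FHK,NTV}. Klein, Roudenko and Stoilov \cite{KRS} conjectured that $A\varphi_\omega$ blows up for every $A>1$ along the unstable branch. They proved this when $\omega$ is large depending on $A$, which does not give strong instability for any fixed $\omega$. We know of no standing wave on a bounded domain whose strong instability has been proved for these equations.

We write $K(u)=\|u\|^2=\int|\nabla u|^2$, $\gamma_p=N(\frac12-\frac1p)$, and
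\[
E(u)=\frac12K(u)-\frac1{2^*}\int|u|^{2^*}-\frac ap\int|u|^p,\qquad S_c=\Big\{u\in H^1_0(\Omega,\mathbb C):\int|u|^2=c\Big\}.
\]
With $\mathcal S$ the best Sobolev constant, we put
\[
K_*=\mathcal S^{N/2},\qquad e_*=K_*/N,\qquad b=2^*/2-1,\qquad\Lambda=2^*/2+1 .
\]
For a smooth vector field $X$ we set $B_X(u)=\operatorname{Im}\int\bar u\,X\cdot\nabla u$ and
\[
Q_X(u)=\int\Big(\sum_{j,k}\partial_jX_k\operatorname{Re}(\partial_ju\,\partial_k\bar u)+\frac14\nabla\dv X\cdot\nabla|u|^2-\frac{\dv X}N\big(|u|^{2^*}+a\gamma_p|u|^p\big)\Big).
\]
When $X(x)=x$ we call these functionals $P$ and $Q$. A solution in $C([0,T);H^2\cap H^1_0)$ conserves $E$ and satisfies the virial identity
\begin{equation}\label{vir}
\frac d{dt}B_X(u)=2Q_X(u)-\int_{\partial\Omega}|\partial_\nu u|^2X\cdot\nu .
\end{equation}
Such a solution therefore belongs to the following class. As for dissipative solutions in fluid mechanics (see e.g.\ \cite{FGSW}), a defect in the momentum balance is allowed only if energy is lost.

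\begin{definition}\label{def}
A solution on $[0,T)$ is a weakly continuous map $u:[0,T)\to H^1_0$ which satisfies \eqref{nls} in distributions and has the following properties.
\begin{itemize}
\item[(i)] $d(t):=E(u_0)-E(u(t))\ge0$ for all $t$.
\item[(ii)] If $X\in C^\infty(\overline\Omega,\R^N)$, $X\cdot\nu\ge0$ on $\partial\Omega$ and $s<t$, then
\[
B_X(u(t))-B_X(u(s))\le2\int_s^t\big(Q_X(u)+\Lambda\|DX\|_\infty\,d\big)\,d\tau ,
\]
where $DX$ is measured in the operator norm.
\item[(iii)] $\limsup_{s\to t}K(u(s)-u(t))<K_*$ for all $t<T$.
\end{itemize}
A solution is maximal if it has no proper extension.
\end{definition}

\begin{theorem}\label{thm1}
Let $\Omega$ be any smooth bounded domain. Every $u_0\in H^1_0$ has a maximal solution, and every solution extends to a maximal one. If the lifespan $T$ of a maximal solution is finite, then the solution blows up: either $\limsup_{t\uparrow T}K(u(t))=\infty$, or $u(t)$ has a weak limit $u(T)$ and $\limsup_{t\uparrow T}K(u(t)-u(T))\ge K_*$.
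\end{theorem}

We do not claim uniqueness. The results below hold for \emph{all} maximal solutions. Following \cite{SZ}, let
\[
\mathcal G=\{u\in S_c:u\ge0,\ Q(u)>0\},\qquad\nu_c=\inf_{\mathcal G}E,
\]
and let $\mathcal M_c$ consist of the functions $e^{i\alpha}\varphi$ with $\alpha\in\R$, $\varphi\in\mathcal G$ and $E(\varphi)=\nu_c$. By \cite[Theorem 1.2]{SZ}, $\mathcal M_c\ne\emptyset$ in an explicit range of masses, and its elements are the normalized ground states. The next theorem proves the stability conjecture in all of that range.

\begin{theorem}\label{thm2}
Let $a\le0$, or $a>0$ and $p>2+4/N$. Suppose that $\mathcal M_c\neq\emptyset$. For every $r>0$ there is $r'>0$ such that every maximal solution with $\dist(u_0,\mathcal M_c)\le r'$ is global and satisfies $\dist(u(t),\mathcal M_c)\le r$ for all $t\ge0$.
\end{theorem}

Let $e_1>0$ be the first Dirichlet eigenfunction, normalized in $L^2$, with eigenvalue $\lambda_1$. We call a continuous path $\gamma:[0,\infty)\to S_c$ \emph{escaping} if $E(\gamma(t))\to-\infty$. The M-P level is
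\[
m(c)=\inf\big\{\max E\circ\gamma:\ \gamma\text{ is escaping},\ \gamma(0)=\sqrt c\,e_1\big\}.
\]
For small $c$ it is the level used in \cite{SZ}, see Remark \ref{same}. Let $\Sigma=\{u\in S_c:E(u)<m(c)\}$. We denote by $\Sigma^-$ the set of starting points of escaping paths contained in $\Sigma$, and we put $\Sigma^+=\Sigma\setminus\Sigma^-$. Our main result is the following.

\begin{theorem}\label{thm3}
Let $a\ge0$, or $a<0$ and $p<2^*-1$. There is $c_0>0$ such that the following holds for $0<c<c_0$.
\begin{itemize}
\item[(1)] If $u_0\in\Sigma^+$, every maximal solution is global, stays in $\Sigma^+$ and is bounded in $H^1_0$.
\item[(2)] If $u_0\in\Sigma^-$, every maximal solution stays in $\Sigma^-$ and blows up in finite time.
\item[(3)] Every solution $\varphi$ of \eqref{stat} with $E(\varphi)=m(c)$ is a limit in $H^1_0$ of data in $\Sigma^-\cap H^2$, and also of data in $\Sigma^+\cap H^2$. In particular its standing wave is strongly unstable.
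\end{itemize}
\end{theorem}

The hypothesis on $(a,p)$ includes every case in which \cite{SZ} obtains an M-P solution. Part (2) shows in particular that no $H^2$ solution starting in $\Sigma^-$ is global.

The main difficulty is the boundary term in \eqref{vir}. It is not defined on $H^1_0$, so we can only drop it and use $P'\le2Q$. But $Q>0$ at every solution of \eqref{stat}, and therefore $Q$ is \emph{positive} on a part of $\Sigma^-$. This is where the arguments of \cite{BC,Ka} fail. We show that $Q$ can be positive only near an Aubin--Talenti bubble, and that it is then bounded by a power of $c$. Near a bubble, a second virial functional, supported at the scale of the bubble, is monotone and drives the solution away exponentially fast, as in \cite{SS}. So $P$ decreases over each visit to a bubble, unless the solution almost comes to rest there. At such a time $P$ almost vanishes, and for this reason it can happen during one visit only. The last step is modelled on the one-pass theorem of Nakanishi and Schlag \cite{NS}. A second difficulty is that the bubbles can be arbitrarily small. We use a quantitative form of the level estimate of \cite{SZ} to show that the solution cannot rest at a very small bubble.

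The method also applies to
\begin{equation}\label{sub}
i\partial_tu+\Delta u+|u|^{q-2}u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad 2+4/N<q<2^*,
\end{equation}
for all $N\ge1$, with $2^*=\infty$ if $N\le2$. Here $E$, $Q_X$, $m(c)$ and $\Sigma^\pm$ are formed with this nonlinearity. In Definition \ref{def} we omit (iii) and take $\Lambda=q\gamma_q/2+1$. Blow-up means that $K(u(t))$ is unbounded.

\begin{theorem}\label{thm4}
For \eqref{sub}, maximal solutions exist for all data in $H^1_0$, and statements (1) and (2) of Theorem \ref{thm3} hold for small $c$. Moreover, there is $\omega_0$ with the following property. If $\omega\ge\omega_0$ and $\varphi_\omega\in H^1_0$ is a positive least action solution of $-\Delta\varphi+\omega\varphi=\varphi^{q-1}$, then for every $A>1$ every maximal solution with datum $A\varphi_\omega$ blows up in finite time.
\end{theorem}

\noindent\textbf{Open problems and overview of the paper}
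\smallskip

Our $c_0$ and $\omega_0$ are not explicit. The instability conjecture of \cite{SZ} is thus proved for all small masses, but not in the whole explicit range considered there. Likewise, the blow-up conjecture of \cite{KRS} remains open for moderate $\omega$. Uniqueness for \eqref{nls} and the case of domains which are not star-shaped are also open. For the latter, the mass-adapted virial weights introduced on $\R^N$ in \cite{Ya,LY} may be useful.

Section \ref{s2} collects some tools, and Section \ref{s3} proves Theorems \ref{thm1} and \ref{thm2}. Section \ref{s4} describes $\Sigma^\pm$ near the bubbles. Theorems \ref{thm3} and \ref{thm4} are proved in Sections \ref{s5} and \ref{s6}.

\section{Preliminary}\label{s2}

Functions in $H^1_0$ are extended by zero. We write $E^0$, $Q^0$, $Q_X^0$ for the functionals with $a=0$, defined on $\mathcal D^{1,2}(\R^N)$, and we put
\[
y=y(u)=K(u)-K_* .
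\]
We use four facts.

First, the Sobolev inequality reads $\int|v|^{2^*}\le K_*(K(v)/K_*)^{2^*/2}$. Hence
\[
E^0(v)\ge h(K(v)),\qquad h(k):=\frac k2-\frac{K_*}{2^*}\Big(\frac k{K_*}\Big)^{2^*/2}.
\]
The maximum of $h$ is $h(K_*)=e_*$, and $h(k)\ge k/N$ on $[0,K_*]$. If $w_n\rightharpoonup0$ in $H^1_0$, the Br\'ezis--Lieb lemma \cite{BL} gives
\begin{equation}\label{split}
E(v+sw_n)=E(v)+E^0(sw_n)+o(1),
\end{equation}
uniformly for bounded $s$. The same holds for $E^0$ on $\mathcal D^{1,2}$. By (i), (iii) and \eqref{split}, every solution satisfies
\begin{equation}\label{jump}
\limsup_{s\to t}K(u(s)-u(t))\le N\,d(t).
\end{equation}

Secondly, a solution belongs locally to $L^\infty_tH^1_0\cap W^{1,\infty}_tH^{-1}$. So $t\mapsto B_X(u(t))$ is continuous, and
\begin{equation}\label{cont}
\frac d{dt}\int\phi|u|^2=2B_{\nabla\phi}(u)\qquad\text{for }\phi\in C^\infty(\overline\Omega).
\end{equation}
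In particular the mass is conserved.

Thirdly, let $\Theta(u)=K(u)-K(|u|)=\int_{u\ne0}|\operatorname{Im}\bar u\nabla u|^2/|u|^2$. Then $E(u)=E(|u|)+\Theta/2$, and
\begin{equation}\label{polar}
|Q_X(u)-Q_X(|u|)|\le\|DX\|_\infty\Theta,\qquad|B_X(u)|\le\|Xu\|_{L^2}\sqrt\Theta .
\end{equation}

Finally, let $\Z$ be the set of bubbles $W_{\mu,\xi}=\mu^{-(N-2)/2}W((\cdot-\xi)/\mu)$, where $W$ is a fixed positive radial solution of $-\Delta W=W^{2^*-1}$ in $\R^N$. If $v\ge0$ and $K(v)\le2K_*$, then
\begin{equation}\label{BE}
\dist(v,\Z)^2\le C\big(E^0(v)-e_*+Cy(v)^2\big),\qquad C=C(N).
\end{equation}
To see this we may assume $K(v)\ge K_*/2$. Let $\ell$ be the distance from $v$ to the real multiples of bubbles. The inequality of Bianchi and Egnell \cite{BE} states that $\ell^2\le C(K(v)-\mathcal S\|v\|_{L^{2^*}}^2)$. Thus $\ell^2\le C(E^0(v)-h(K(v)))$. The coefficient $t$ of the closest multiple is nonnegative, and $K(v)=t^2K_*+\ell^2$. So $|t-1|\le C(|y|+\ell^2)$. Since $h(K(v))\ge e_*-Cy^2$, \eqref{BE} follows.

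\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s3}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write the nonlinearity as $g(|u|)u$ and replace it by $g(\min\{|u|,n\})u$, which is globally Lipschitz. Take $u_{0,n}\in C_c^\infty(\Omega)$ converging to $u_0$ in $H^1_0$. The truncated problem has a global solution $u_n\in C(\R;H^2\cap H^1_0)\cap C^1(\R;L^2)$, see \cite[Chapter 4]{CH}. It conserves the truncated energy $E_n$. It satisfies \eqref{vir} with a functional $Q_X^n$ in which the powers of $|u|$ in the last term of $Q_X$ are replaced by those of $\min\{|u|,n\}$. Truncation decreases the critical potential term, so
\begin{equation}\label{splitn}
v_n\rightharpoonup v,\quad K(v_n-v)\to k\quad\Longrightarrow\quad\liminf E_n(v_n)\ge E(v)+h(k).
\end{equation}

Since $\Lambda>2$, we can fix $k_1\in(0,K_*/4)$ such that
\begin{equation}\label{k1}
k+K_*(k/K_*)^{2^*/2}\le\Lambda h(k)\qquad\text{for }0\le k\le4k_1 .
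\end{equation}
We claim that, for some $\tau>0$ and all large $n$, $K(u_n(t)-u_0)\le k_1$ on $[0,\tau]$. Otherwise, along a subsequence, the value $k_1$ is first reached at times $t_n\to0$. On $[0,t_n]$ the derivative $\partial_tu_n$ is bounded in $H^{-1}$, so $u_n(t_n)\rightharpoonup u_0$. Then \eqref{splitn} gives $E(u_0)\ge E(u_0)+h(k_1)$, which is false.

By the Arzel\`a--Ascoli theorem, a subsequence satisfies $u_n(t)\rightharpoonup u(t)$ for all $t\in[0,\tau]$, where $u$ is weakly continuous and solves \eqref{nls}. We have $K(u(t)-u_0)\le k_1$, which gives (iii). Let $k(t)=\limsup_nK(u_n(t)-u(t))\le4k_1$. By \eqref{splitn}, $d(t)\ge h(k(t))\ge0$, which is (i). The Br\'ezis--Lieb lemma, the bound $|\dv X|\le N\|DX\|_\infty$ and \eqref{k1} give
\[
\limsup_nQ_X^n(u_n(t))\le Q_X(u(t))+\Lambda\|DX\|_\infty h(k(t)).
\]
Now (ii) follows from \eqref{vir} and Fatou's lemma.

By Zorn's lemma, every solution has a maximal extension. Suppose that its lifespan $T$ is finite and that neither alternative holds. Then $u$ is bounded, has a weak limit $u(T)$, and $\limsup K(u(t)-u(T))<K_*$. By \eqref{split}, $E(u(T))\le E(u_0)$. Continue $u$ by a local solution with datum $u(T)$. Measuring $d$ from $E(u_0)$ instead of $E(u(T))$ only increases it, so the result is a solution. This contradicts maximality.
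\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We adapt the argument of Cazenave and Lions \cite{CL}. The map $u\mapsto|u|$ is continuous on $H^1_0$. Hence a minimizer on $\mathcal G$ is a local minimizer on $S_c$, and it solves \eqref{stat}.

The set $\mathcal M_c$ is compact. Indeed, $K\le CE$ on $\mathcal G$ under our assumptions on $(a,p)$. So a sequence of minimizers has a subsequence $\varphi_n\rightharpoonup\varphi$, and $\varphi$ solves \eqref{stat}. The Pohozaev identity and Hopf's lemma give $Q(\varphi)>0$, so $E(\varphi)\ge\nu_c$. Testing the equations shows that $w_n=\varphi_n-\varphi$ satisfies $K(w_n)=\int|w_n|^{2^*}+o(1)$. By \eqref{split}, $\nu_c=E(\varphi)+K(w_n)/N+o(1)$, and hence $w_n\to0$.

We can therefore fix $\rho\in(0,\sqrt{K_*}/2)$ such that $|v|\in\mathcal G$ whenever $v\in S_c$ and $\dist(v,\mathcal M_c)\le\rho$. For such $v$ we have $E(v)=E(|v|)+\Theta(v)/2\ge\nu_c$, with equality only on $\mathcal M_c$. Passing to a weak limit and using \eqref{split}, we obtain
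\begin{equation}\label{bar}
\int|v_n|^2\to c,\quad\limsup E(v_n)\le\nu_c,\quad\dist(v_n,\mathcal M_c)\le\rho\quad\Longrightarrow\quad\dist(v_n,\mathcal M_c)\to0 .
\end{equation}

We may take $r<\rho/2$ so small that $|E-\nu_c|\le\rho^2/(16N)$ within distance $r$ of $\mathcal M_c$. By \eqref{bar} and (i), if $r'\le r$ is small, then $\dist(u(t),\mathcal M_c)$ never lies in $(r,\rho]$. The set of times at which this distance is at most $r$ is closed, by weak continuity. At such a time $d(t)\le\rho^2/(8N)$, so by \eqref{jump} the distance is at most $\rho$ at nearby times. The set is thus open as well, and it equals $[0,T)$. Since $4r^2<K_*$, Theorem \ref{thm1} gives $T=\infty$.
\end{proof}

\section{The two wells near the bubbles}\label{s4}

In this section and the next, $(a,p)$ is as in Theorem \ref{thm3}, $c$ is small and $m=m(c)$. The letters $C,\kappa$ denote positive constants independent of $c$. We define $\e$ by $\e^2=c^{(2^*-p)/(2^*-2)}$. Then $c\le\e^2$, and H\"older's inequality gives
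\begin{equation}\label{low}
\int|u|^p\le\e^2\Big(1+\int|u|^{2^*}\Big)\qquad\text{on }S_c .
\end{equation}
Fix a smooth cut-off $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For a constant $R$ to be chosen, put
\[
X_{\mu,\xi}(x)=(x-\xi)\,\chi\Big(\frac{|x-\xi|}{R\mu}\Big).
\]
The purpose of the section is to prove the following.

\begin{proposition}\label{static}
There are $R,\delta,L>0$ such that the following holds for small $c$.
\begin{itemize}
\item[(1)] If $u\in S_c$ and $E(u)\le m$, then
\begin{equation}\label{far}
Q(u)+\Lambda(m-E(u))\le-by+C\e^2(1+|y|).
\end{equation}
If also $y\le K_*$, then $\dist(|u|,\Z)\le C(|y|+\e)$.
\item[(2)] Let $u\in\Sigma^-$ and $\||u|-W_{\mu,\xi}\|\le\delta$. Then $X=X_{\mu,\xi}$ is supported in $\Omega$, the number $D:=-Q_X(|u|)$ is positive, and
\begin{gather}
\Theta(u)+m-E(u)\le CD^2,\label{n1}\\
|Q_X(u)+D|+\Lambda\|DX\|_\infty(m-E(u))\le D/2,\label{n2}\\
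\kappa D-C\e\le y(u)\le CD+C\e.\label{n3}
\end{gather}
\item[(3)] We have $y\le\e$ on $\Sigma^+$ and $y\ge-C\e$ on $\Sigma^-$.
\item[(4)] If $\mu\le c^L$ in (2), then $D\ge c^L$.
\end{itemize}
\end{proposition}

Two paths in $S_c$ will be used repeatedly.
\begin{itemize}
\item[(P1)] If $v\in S_c$ is real and $K(v)\le e_*$, then $\sqrt{1-t}\,v+i\sqrt{tc}\,e_1$, followed by a rotation of the phase, joins $v$ to $\sqrt c\,e_1$. Along this path $E\le e_*/2+C\e^2$.
\item[(P2)] If $v\in S_c$, $K(v)\le C$ and $E^0(v)\le-1$, then $v_t=t^{N/2}v(t\,\cdot)$, $t\ge1$, is escaping. Indeed $E(v_t)\le t^{2^*}(E^0(v)+C\e^2)<0$.
\end{itemize}

Fix $k_0\in(0,e_*)$ such that $E\ge K/4$ on $\{K\le k_0\}$, and let
\[
m_0=\inf\{E(u):u\in S_c,\ K(u)\le k_0\}.
\]
By \eqref{split}, $m_0$ is attained at some $u_c\ge0$. Since $m_0\le E(\sqrt c\,e_1)$, we have $0<m_0\le Cc$ and $K(u_c)=(\lambda_1+o(1))c$. So $u_c$ solves \eqref{stat} with a multiplier $\lambda_c\to\lambda_1$, and $u_c/\sqrt c\to e_1$ in $H^1_0$. The convergence is uniform by the Br\'ezis--Kato bootstrap. The next lemma quantifies the level estimate in \cite[Section 5]{SZ}.

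\begin{lemma}\label{level}
There is $L_0$ such that $e_*-C\e^2\le m\le m_0+e_*-c^{L_0}$ for small $c$. In particular $|m-e_*|\le C\e^2$.
\end{lemma}

\begin{proof}
An escaping path from $\sqrt c\,e_1$ crosses $\{K=K_*\}$, where $E\ge e_*-C\e^2$.

For the upper bound, let $U$ be the product of $W_{\mu,0}$ and a fixed cut-off supported in a ball $B_r(0)\Subset\Omega$. On this ball $u_c$ is comparable to $\sqrt c$. Take $\mu=c^{n}$ with $n$ large, and put $\zeta=\mu^{(N-2)/2}$. As in \cite{BN},
\[
K(U),\ \int U^{2^*}=K_*+O(\zeta^2),\qquad\int U\le C\zeta,\qquad M:=\int U^2\le C\mu .
\]
If $p<2^*-1$, then also $M+\int U^p\le C\zeta^{1+\vartheta}$ for some $\vartheta>0$.

Fix a large $t_0$. For $t\in[0,t_0]$ choose $\alpha\in(0,1]$ such that $\gamma(t)=\alpha(u_c+tU)\in S_c$, and put $s=\alpha t$. Then $1-\alpha\le C(\sqrt c\,\zeta+M)/c\to0$. The functional $\mathcal A=E-\frac{\lambda_c}2\int|\cdot|^2$ is critical at $u_c$. Hence
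\[
\mathcal A(\alpha u_c)-\mathcal A(u_c)+\langle\mathcal A'(\alpha u_c),sU\rangle\le Cc(1-\alpha)^2+C(1-\alpha)\sqrt c\,\zeta\le C(\zeta^2+M^2/c).
\]
For $r>2$ and $A,B\ge0$ we have
\[
B^r+\kappa AB^{r-1}\mathbf 1_{\{B\ge CA\}}\le(A+B)^r-A^r-rA^{r-1}B\le C(A^{r-2}B^2+B^r).
\]
We use this with $A=\alpha u_c$, $B=sU$ and $r=2^*,p$. For $s\in[\frac12,2]$, the ball $B_\mu(0)$ contributes at least $\kappa\sqrt c\,\zeta$ to the integral of the middle term on the left when $r=2^*$. With $a^-=\max\{-a,0\}$ we obtain
\[
E(\gamma(t))\le m_0+e_*-\kappa\sqrt c\,\zeta-\frac{\lambda_c}8M+C\Big(\zeta^2+\frac{M^2}c\Big)+Ca^-\Big(M+\int U^p\Big).
\]
For large $n$ the right side is at most $m_0+e_*-\frac\kappa2\sqrt c\,\zeta$. For the other values of $s$,
\[
E(\gamma(t))=(s^2/2-s^{2^*}/2^*)K_*+o(1)\le e_*-\kappa .
\]
We complete the path by (P1) at $t=0$ and by (P2) at $t=t_0$.
\end{proof}

\begin{remark}\label{same}
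In \cite{SZ} the paths are real, only their positive parts are normalized, and they join a ground state to a fixed $v$ with $E(v)<\nu_c$ and $Q(v^+)\le0$. For small $c$ this gives the same level as ours. Removing a negative part, or passing to the modulus, does not increase the energy. The ground state has $K=O(c)$, so (P1) applies to it. For the parameters of \cite{SZ}, $E(w)\le0$ implies $Q(w)\le0$, and $Q(w)\le0$ implies that $E(w_t)$ decreases to $-\infty$. Two such functions are joined, without raising the energy, by dilating both and then following a large dilate of any path between them.
\end{remark}

Let $\Phi_s$ be the flow of $X=X_{\mu,\xi}$, and set $v^s=(\det D\Phi_s)^{1/2}\,v\circ\Phi_s$. This deformation preserves the mass, and $\frac d{ds}E(v^s)=Q_X(v^s)$.

\begin{lemma}\label{local}
There are $R,\delta_0>0$ such that the following holds whenever $v\ge0$ and $\|v-W_{\mu,\xi}\|\le\delta_0$.
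\begin{itemize}
\item[(1)] With $y=y(v)$,
\begin{gather}
|Q^0_X(v)+by|\le\tfrac b2|y|+(E^0(v)-e_*)_+^{1/2},\label{l1}\\
E^0(v)\ge e_*+\kappa\dist(v,\Z)^2-CQ^0_X(v)^2 .\label{l2}
\end{gather}
\item[(2)] Let also $v\in S_c$, with $c$ small. Then $X$ is supported in $\Omega$. On a fixed interval $[-s_1,s_1]$ the function $s\mapsto E(v^s)$ has a single critical point, which is its maximum. The path (P1) applies to $v^{-s_1}$, the path (P2) applies to $v^{s_1}$, and
\begin{equation}\label{l3}
m\le E(v)+CQ_X(v)^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) By scaling we may take $(\mu,\xi)=(1,0)$. Let $W'$ be the bubble closest to $v$. The field $Y=X-x$ vanishes on $B_R$, and $|DY|+|x||\nabla\dv Y|\le C$ independently of $R$. Moreover $Q_Y^0(W')=0$. By the inequalities of Hardy and Sobolev,
\[
|Q^0_Y(v)|\le C\big(\delta_0+o_{R\to\infty}(1)\big)\dist(v,\Z).
\]
Next, $Q^0(v)+by=2^*(E^0(v)-e_*)=O(\dist(v,\Z)^2)$, because $W'$ is a critical point of $E^0$. Given $\iota>0$, we therefore have $|Q_X^0(v)+by|\le\iota\dist(v,\Z)$ if $R$ is large and $\delta_0$ is small. For small $\iota$, this and \eqref{BE} give both \eqref{l1} and \eqref{l2}.

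(2) Choose $s_1$ such that $e^{-2s_1}K_*\le e_*/2$ and $h(e^{2s_1}K_*)\le-2$. A change of variables gives
\[
E^0(v^s)=\int\Big(\frac12|A_s\nabla v+\beta_sv|^2-\frac{j_s}{2^*}|v|^{2^*}\Big).
\]
For $|s|\le s_1$, the coefficients $A_s$, $|x-\xi|\beta_s$, $j_s$ and their $s$-derivatives are bounded independently of $R,\mu,\xi$. So the maps which send $v$ to the functions $E^0(v^s)$ and $K(v^s)$ in $C^2([-s_1,s_1])$ are Lipschitz on bounded subsets of $\mathcal D^{1,2}$, uniformly in these parameters. For compactly supported $v$ and large $R$, $v^s$ is an exact dilation. By density,
\[
E^0(W_{\mu,\xi}^s)\to h(e^{2s}K_*),\qquad K(W_{\mu,\xi}^s)\to e^{2s}K_*
\]
in $C^2$ as $R\to\infty$, uniformly in $(\mu,\xi)$ by scaling. The only critical point of $h(e^{2s}K_*)$ is a nondegenerate maximum at $0$. By \eqref{low}, the subcritical term is $O(\e^2)$ in $C^2$. So, for large $R$ and small $\delta_0$ and $c$, the function $E(v^s)$ has a single critical point $s_*$, which is its maximum, and its second derivative is at most $-\kappa$ between $0$ and $s_*$. The assertions about $v^{\pm s_1}$ follow too.

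We now fix $R$. Suppose that $B_{3R\mu}(\xi)$ contains a point $z\notin\Omega$. Since $\Omega$ is smooth and bounded, $|B_\mu(z)\setminus\Omega|\ge\kappa\mu^N$. Then $\|W_{\mu,\xi}\|_{L^{2^*}(\R^N\setminus\Omega)}\ge\kappa$, which is impossible for small $\delta_0$. Thus $X$ is supported in $\Omega$ and $v^s\in S_c$. Completing this path by (P1) and (P2), we get $m\le E(v^{s_*})\le E(v)+Q_X(v)^2/(2\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{static}]
We take $\delta$ much smaller than $\delta_0$ and write $v=|u|$.

\smallskip\noindent\textbf{Proof of (1):} We have $Q=2^*E-bK+a(2^*/p-\gamma_p)\int|u|^p$. Since $2^*-\Lambda=b$ and $2^*e_*=bK_*$,
\[
Q+\Lambda(m-E)=-b(m-E)-by+2^*(m-e_*)+O\Big(\int|u|^p\Big).
\]
By \eqref{low} and the definition of $E$, $\int|u|^p\le C\e^2(1+K+m-E)$. This and Lemma \ref{level} give \eqref{far}.

For the second assertion we may assume $|y|\le K_*/2$. The Sobolev inequality for $v$ gives $E^0(u)\ge h(K(u))+\kappa\Theta$. Since $E^0(u)\le e_*+C\e^2$, we get $\Theta\le C(y^2+\e^2)$. Now apply \eqref{BE} to $v$, for which $y(v)=y-\Theta$.

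\smallskip\noindent\textbf{Proof of (2):} Taking the modulus of an escaping path shows that $v\in\Sigma^-$. If $Q_X(v)\ge0$, then Lemma \ref{local}(2) joins $v$ to $\sqrt c\,e_1$ inside $\Sigma$, which contradicts the definition of $m$. So $D>0$. Inequality \eqref{n1} follows from \eqref{l3} and $E(v)=E(u)-\Theta/2$. Since $Q^0_X(W_{\mu,\xi})=0$,
\begin{equation}\label{Dsmall}
D\le C\big(\|v-W_{\mu,\xi}\|+\e^2\big).
\end{equation}
So $D$ is small, and \eqref{n2} follows from \eqref{n1} and \eqref{polar}. By \eqref{l1}, $|D-by(v)|\le\frac b2|y(v)|+C\e$. Together with $0\le y(u)-y(v)=\Theta\le CD^2$, this gives \eqref{n3}.

\smallskip\noindent\textbf{Proof of (3):} Let $u\in\Sigma$ and $y(u)\ge\e$. Along the dilations $u_t$, $t\ge1$, the quantity $y$ increases and $\frac d{dt}E(u_t)=Q(u_t)/t$. By \eqref{far}, this path stays in $\Sigma$ and is escaping. Thus $y\le\e$ on $\Sigma^+$.

By (1) and \eqref{n3}, there is a constant $\delta_1>0$ such that $y$ takes no value in $[-\delta_1,-C\e)$ on $\Sigma^-$. Along an escaping path $y$ is continuous and tends to $+\infty$. Hence $y\ge-C\e$ on $\Sigma^-$.

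\smallskip\noindent\textbf{Proof of (4):} We separate the bubble from the rest of $v$ along a suitable annulus. All balls are centred at $\xi$. Let $W'$ be the bubble closest to $v$, and let $z=v-W'$. For $0\le j\le j_1=\lfloor\frac13\log_2(1/\mu)\rfloor$ put
\[
r_j=2^j\mu^{2/3}\le\mu^{1/3},\qquad n_j=\int_{B_{r_j}}\Big(|\nabla z|^2+\frac{z^2}{|x-\xi|^2}\Big)\le C .
\]
Let $\iota>0$ be a small constant, fixed below. Choose $\vartheta>0$ less than each of $\frac16$, $\frac13\log_2(1+\iota)$ and $\frac N3(1-p/2^*)$. For small $\mu$ there is $j<j_1$ with
\[
n_{j+1}-n_j\le\iota(n_j+\mu^\vartheta),
\]
since otherwise $n_{j_1}+\mu^\vartheta\ge(1+\iota)^{j_1}\mu^\vartheta$ would be large.

A bubble close to $W_{\mu,\xi}$ has scale comparable to $\mu$ and centre within $C\mu$ of $\xi$. Its Dirichlet and Hardy integrals outside $B_{r_0}$ are therefore $O(\mu^{1/3})$. Hence the integral of $|\nabla v|^2+v^2/|x-\xi|^2+v^{2^*}$ over $B_{r_{j+1}}\setminus B_{r_j}$ is at most $C(\iota n_j+\mu^\vartheta)$. By H\"older's inequality, $\int_{B_{r_{j+1}}}(v^2+v^p)\le C\mu^\vartheta$.

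Take cut-offs with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le C/r_j$, such that $\chi_1=1$ on $B_{r_j}$ and $\chi_1=0$ outside $B_{r_{j+1}}$. Put $v_i=\chi_iv$. Then
\[
E(v)\ge E^0(v_1)+E(v_2)-C(\iota n_j+\mu^\vartheta).
\]
By Hardy's inequality, $\|v_1-W_{\mu,\xi}\|+\|v_2\|\le C(\delta+\mu^{1/6})$. The mass of $v_2$ is $c-O(\mu^\vartheta)$. Normalizing $v_2$ therefore gives $E(v_2)\ge m_0-C\mu^\vartheta/c$. Since $v_1=v$ on the support of $X$, we have $Q^0_X(v_1)=-D+O(\mu^\vartheta)$. So \eqref{l2} gives
\[
E^0(v_1)\ge e_*+\kappa\ell^2-CD^2-C\mu^\vartheta,\qquad\ell:=\dist(v_1,\Z).
\]

We claim that $n_j\le C(\ell^2+\mu^\vartheta)$. Let $W''$ be the bubble closest to $v_1$. We have $\|z\|\le\|v-W''\|$, and the gradients of both bubbles have $L^2$ norm $O(\mu^{1/6})$ outside $B_{r_j}$. Thus
\[
\int_{B_{r_j}}|\nabla z|^2\le\int_{B_{r_j}}|\nabla(v-W'')|^2+C\mu^{1/6}\le\ell^2+C\mu^{1/6}.
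\]
It follows that $\|W'-W''\|^2$, and then $\|v_1-W'\|^2$, are at most $C(\ell^2+\mu^{1/6})$. Since $z=v_1-W'$ on $B_{r_j}$, Hardy's inequality proves the claim.

The constants $C,\kappa$ above do not depend on $\iota$. We fix $\iota$ so small that $\kappa\ell^2$ absorbs $C\iota\ell^2$. Then
\[
m>E(v)\ge m_0+e_*-CD^2-C\mu^\vartheta/c .
\]
By Lemma \ref{level}, $CD^2\ge c^{L_0}-C\mu^\vartheta/c$. This proves (4) for large $L$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s5}

The main step is the following result.

\begin{proposition}\label{blow}
For small $c$, no solution on $[0,\infty)$ takes all its values in $\Sigma^-$.
\end{proposition}

Suppose that $u$ is such a solution. We write $y(t)$, $P(t)$, $\Theta(t)$ for the values at $u(t)$. None of the constants below depends on $u$.

We have $d(t)\le m-E(u(t))$. By Definition \ref{def}(ii) and Proposition \ref{static}(1),(3), $P'\le-by_++C\e$ in distributions. Hence, for a large constant $C_1$,
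\begin{equation}\label{P}
P'\le-\frac b2(y_++\e)+C\e\,\mathbf 1_{\mathcal T},\qquad\mathcal T:=\{t\ge0:y(t)\le C_1\e\}.
\end{equation}
The set $\mathcal T$ is closed, since $y$ is lower semicontinuous. By \eqref{polar} and the Sobolev inequality, we also have for all $(\mu,\xi)$
\begin{equation}\label{BP}
|B_{X_{\mu,\xi}}(u)|\le C\mu^2\sqrt{\Theta K(u)},\qquad|P|\le C\sqrt\Theta .
\end{equation}

For each $t_0\in\mathcal T$ we use Proposition \ref{static}(1) to choose $(\mu,\xi)$ with $\||u(t_0)|-W_{\mu,\xi}\|\le C\e$. We keep these parameters frozen and put
\[
X=X_{\mu,\xi},\qquad B(t)=B_X(u(t)),\qquad D(t)=-Q_X(|u(t)|).
\]
Note that $\mu\le C$, because $X$ is supported in $\Omega$. Let $J(t_0)$ be the component of $\{t\ge0:|B(t)|\le\sigma\mu^2\}$ which contains $t_0$. Here $\sigma>0$ is a small constant, fixed in the next lemma. Finally let $\eta=c^{2L+1}$.

\begin{lemma}[One visit to a bubble]\label{visit}
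If $\sigma$ is small, and then $c$ is small, the following holds for every $t_0\in\mathcal T$.
\begin{itemize}
\item[(1)] $J=J(t_0)$ is a compact neighbourhood of $t_0$ in $[0,\infty)$, and $|B(t_0)|\le\sigma\mu^2/2$. On $J$ we have $\||u(t)|-W_{\mu,\xi}\|\le\delta$, the function $B$ is Lipschitz, and $-3D\le B'\le-D$.
\item[(2)] Let $I\subset J$ be an interval on which $D\ge\eta$ a.e. Then $|I|\le C\mu^2|\log c|$. If in addition $B$ decreases by at least $\sigma\mu^2/2$ on $I$, then $\int_Iy\,dt\ge\kappa\mu^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{BP}, \eqref{n1} and \eqref{Dsmall}, $|B(t_0)|\le C\e\mu^2$. Let $J'\subset J$ be the largest interval containing $t_0$ on which $\||u(t)|-W_{\mu,\xi}\|\le\delta$. It is closed, by weak continuity. Definition \ref{def}(ii) for $\pm X$ and \eqref{n2} show that $B$ is Lipschitz on $J'$, with $-3D\le B'\le-D$. In particular
\[
\int_{J'}\sqrt\Theta\,dt\le C\int_{J'}D\,dt\le C\sigma\mu^2 .
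\]
By \eqref{cont}, \eqref{polar} and Hardy's inequality, we get for $t\in J'$ and $\phi\in C_c^\infty(\R^N)$
\begin{equation}\label{weak}
\Big|\int\phi\,\big(|u(t)|^2-|u(t_0)|^2\big)\Big|\le C\sigma\mu^2\,\big\||x-\xi|\nabla\phi\big\|_\infty .
\end{equation}

We claim that $\sup_{J'}\||u(t)|-W_{\mu,\xi}\|\to0$ as $\sigma,c\to0$, uniformly in $u$ and $t_0$. Take any sequence with $\sigma_n,c_n\to0$ and $t_n\in J_n'$, and rescale to $(\mu,\xi)=(1,0)$. By \eqref{weak}, the rescaled moduli $v_n$ converge weakly to $W$. They satisfy $E^0(v_n)\le e_*+o(1)$ and $K(v_n-W)\le\delta^2<K_*$. By \eqref{split}, $h(K(v_n-W))\le o(1)$, which proves the claim.

For $t\in J'$ we have $|u(s)|\rightharpoonup|u(t)|$ as $s\to t$. By \eqref{jump} and \eqref{n1},
\[
\limsup_{s\to t}K(|u(s)|-|u(t)|)\le\Theta(t)+Nd(t)\le CD(t)^2 .
\]
By the claim and \eqref{Dsmall}, $J'$ is open in $J$ once $\sigma$ and $c$ are small. So $J'=J$. We now fix $\sigma$.

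On $J$ we have $|B|\le C\mu^2D$, by \eqref{BP} and \eqref{n1}. If $D\ge\eta'>0$ on an interval $I\subset J$, then $-B'\ge\kappa(\eta'+|B|/\mu^2)$ there. Integration gives
\[
|I|\le C\mu^2\log(1+1/\eta').
\]
By \eqref{n1} we may take $I=J$ and $\eta'=\kappa\sqrt{m-E(u_0)}$, so $J$ is compact. The choice $\eta'=\eta$ gives the first part of (2). If $B$ decreases by $\sigma\mu^2/2$ on $I$, then $\int_ID\ge\sigma\mu^2/6$. By \eqref{n3},
\[
\int_Iy\,dt\ge(\kappa-C\e|\log c|)\mu^2 .
\]
Since $\e$ is a positive power of $c$, this proves (2).
\end{proof}

We call $t$ a \emph{resting time} if, for some $t_0\in\mathcal T$, we have $t\in J(t_0)$ and $D(t)<\eta$. By Proposition \ref{static}(4), the corresponding scale satisfies $\mu\ge c^L$. Let $\mathcal R$ be the closure of the set of resting times. At a resting time $\Theta\le C\eta^2$ and $K\le C$. By \eqref{BP} and continuity in time,
\begin{equation}\label{rest}
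|P|\le C\eta\quad\text{and}\quad|B_{X_{\mu,\xi}}(u)|\le C\eta\mu^2\qquad\text{on }\mathcal R,\text{ for all }(\mu,\xi).
\end{equation}

\begin{lemma}[Averaged virial inequality]\label{avg}
Let $I=[\alpha,\beta]\subset[0,\infty)$. Suppose that $(\alpha,\beta)\cap\mathcal R=\emptyset$ and that $I$ is contained in no $J(t_0)$. Then
\[
P(\beta)-P(\alpha)\le-\frac b4\int_I(y_++\e)\,dt .
\]
\end{lemma}

\begin{proof}
Cover the compact set $\mathcal T\cap I$ by finitely many intervals $J(t_k)$ with $t_k\in\mathcal T\cap I$, and denote their scales by $\mu_k$. After discarding redundant intervals, no point lies in more than two of them. Put $I_k=J(t_k)\cap I$.

Since $I\not\subset J(t_k)$, the interval $I_k$ contains an endpoint of $J(t_k)$ at which $|B|=\sigma\mu_k^2$. It also contains $t_k$. So $B$ decreases by at least $\sigma\mu_k^2/2$ on $I_k$. Moreover $D\ge\eta$ in the interior of $I_k$. By Lemma \ref{visit}(2), $|I_k|\le C|\log c|\int_{I_k}y_+$. Summing over $k$, we get
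\[
\e\,|\mathcal T\cap I|\le C\e|\log c|\int_Iy_+\,dt .
\]
For small $c$, the last term of \eqref{P} is therefore absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blow}]
We first show that $\mathcal R$ is bounded. Suppose not. Take a resting time, and let $J_1=[t^-,t^+]$ be the corresponding interval, with scale $\mu_1\ge c^L$ and functional $B_1$. Put
\[
\alpha=\max(\mathcal R\cap J_1),\qquad\beta=\min(\mathcal R\cap[t^+,\infty)),\qquad I=[\alpha,\beta].
\]
We have $B_1(t^+)=-\sigma\mu_1^2$, while $|B_1(\alpha)|\le C\eta\mu_1^2$ by \eqref{rest}. So $\alpha<t^+$, and Lemma \ref{visit}(2) gives
\begin{equation}\label{gain}
\int_\alpha^{t^+}y\,dt\ge\kappa\mu_1^2,\qquad t^+-\alpha\le C\mu_1^2|\log c| .
\end{equation}

Suppose that $I\subset J(t_0)$ for some $t_0\in\mathcal T$. By \eqref{rest}, the functions $B,D$ attached to $t_0$ satisfy $\int_ID\le B(\alpha)-B(\beta)\le C\eta$. Then \eqref{n3} gives
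\[
\int_\alpha^{t^+}y\,dt\le C\eta+C\e|\log c|\mu_1^2 .
\]
This contradicts \eqref{gain}, because $\eta\le c\mu_1^2$. So Lemma \ref{avg} applies to $I$. With \eqref{rest} and \eqref{gain} it gives
\[
-C\eta\le P(\beta)-P(\alpha)\le-\kappa\mu_1^2,
\]
which is again impossible. Hence $\mathcal R$ is bounded.

Now take $\alpha\ge0$ with $\mathcal R\subset[0,\alpha]$. By Lemma \ref{visit}(2), no $J(t_0)$ contains $[\alpha,\beta]$ when $\beta$ is large. By Lemma \ref{avg}, $P(\beta)\to-\infty$ as $\beta\to\infty$. But \eqref{cont} gives $\frac d{dt}\int|x|^2|u|^2=4P$, and this integral is nonnegative. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $u$ be a maximal solution with $u_0\in\Sigma$. By (i), it stays in $\Sigma$. Let $s_n\to t$ and $w_n=u(s_n)-u(t)$. By (iii) and the Sobolev inequality, $\int|w_n|^{2^*}\le K(w_n)$ for large $n$. So $E^0(sw_n)$ is nondecreasing for $s\in[0,1]$. By \eqref{split}, the segment $u(t)+sw_n$, normalized in $L^2$, has energy at most $E(u_0)+o(1)<m$. Thus the path component of $\Sigma$ containing $u(t)$ is locally constant in $t$. Hence $\Sigma^+$ and $\Sigma^-$ are invariant. Statement (2) now follows from Proposition \ref{blow} and Theorem \ref{thm1}.

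Let $u_0\in\Sigma^+$. By Proposition \ref{static}(3), $K(u(t))\le K_*+\e$. Suppose that $T<\infty$. By Theorem \ref{thm1} there are $t_n\uparrow T$ such that $w_n=u(t_n)-u(T)$ satisfies $K(w_n)\to k\ge K_*$. Then $K(u(T))\le\e$, so $E(u(T))\ge m_0$. By \eqref{split} and Lemma \ref{level}, $\limsup E^0(w_n)\le m-m_0<e_*$. For large $n$ it follows that
\[
\int|w_n|^{2^*}-K(w_n)=bK(w_n)-2^*E^0(w_n)>0 .
\]
So $E^0(sw_n)$ decreases for $s\ge1$. We follow the normalized ray $u(T)+sw_n$ from $s=1$ to a fixed large $s$, and then use (P2). By \eqref{split}, this is an escaping path in $\Sigma$ starting at $u(t_n)$, for large $n$. This contradicts $u(t_n)\in\Sigma^+$ and proves (1).

Finally, let $\varphi$ solve \eqref{stat} with $E(\varphi)=m$. The Pohozaev identity gives $Q(\varphi)\ge0$, so $y(\varphi)\le C\e^2$ by \eqref{far}. Since $\varphi>0$, the multiplier $\lambda$ is the first eigenvalue of $-\Delta-\varphi^{2^*-2}-a\varphi^{p-2}$. Testing with $e_1$ gives $\lambda\le C$. Therefore $Q^0(\varphi)=\lambda c+a\int\varphi^p\le C\e^2$, and
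\[
by(\varphi)=2^*(E^0(\varphi)-e_*)-Q^0(\varphi)\ge-C\e^2 .
\]
By Proposition \ref{static}(1), $\varphi$ is within $C\e$ of a bubble, and Lemma \ref{local}(2) applies. As $\varphi$ is a critical point on $S_c$, the maximum of $E(\varphi^s)$ is at $s=0$. Hence $\varphi^s\in\Sigma^-$ for $0<s\le s_1$. For $-s_1\le s<0$, $\varphi^s$ is joined to $\sqrt c\,e_1$ inside $\Sigma$, so it lies in $\Sigma^+$. These functions belong to $H^2$ and tend to $\varphi$ as $s\to0$. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{s6}

Put $\theta=q\gamma_q>2$ and $b=\theta/2-1$, so that $Q=\theta E-bK$ and $\theta-\Lambda=b$. The nonlinear term is now weakly continuous on $H^1_0$, and \eqref{split} becomes
\[
E(v+sw_n)=E(v)+s^2K(w_n)/2+o(1).
\]
The proof of Theorem \ref{thm1} applies with $k/2$ in place of $h(k)$. It gives maximal solutions, which are unbounded in $H^1_0$ if $T<\infty$. Without using (iii), we also obtain \eqref{jump} with $2$ in place of $N$, and the invariance of $\Sigma^\pm$.

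\smallskip\noindent\textbf{The dichotomy.} Let $W$ now be the positive radial solution of $-\Delta W+W=W^{q-1}$ in $H^1(\R^N)$. Let $\Z$ be the set of its translates, and put $K_*=K(W)$ and $e_*=E(W)$. We replace $u$ by $\e^{2/(q-2)}u(\e^2t,\e x)$, with $\e$ chosen so that the new mass equals that of $W$. Then $\e$ is a constant times a positive power of $c$, and the domain becomes $\Omega/\e$. We repeat Sections \ref{s4} and \ref{s5} with $E^0=E$, with $\theta$ in place of $2^*$, with the $H^1$ norm, and with $\mu=1$ throughout. We check each input of those sections.

The sharp Gagliardo--Nirenberg inequality gives $E\ge h(K)$ on the mass sphere, where $h(k)=k/2-(K_*/\theta)(k/K_*)^{\theta/2}$. To obtain \eqref{BE}, let $F(v)=K(v)-\|W\|_{L^q}^{q-2}\|v\|_{L^q}^2$. After scaling, the stability theorem of Carlen, Frank and Lieb \cite{CFL} states that
\[
F(v)-F(W)\ge\kappa\dist_{H^1}(v,\pm\Z)^2
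\]
for real $v$ with the mass of $W$. By Taylor's formula, $F(v)-F(W)\le2(E(v)-e_*)+C(\int|v|^q-\int W^q)^2$. Since $\int|v|^q-\int W^q=q(y/2-E(v)+e_*)$ and $E(v)-e_*\ge-Cy^2$, this gives \eqref{BE} on the mass sphere.

Lemma \ref{local} and its proof hold on that sphere. The $L^2$ bound replaces Hardy's inequality, and $W$ is a constrained critical point of $E$. We have $m\ge e_*$, since escaping paths cross $\{K=K_*\}$. Applying \eqref{l3} to a normalized cut-off of $W$ at radius $\kappa/\e$ gives $m\le e_*+C\e^2$. Parts (1)--(3) of Proposition \ref{static} use only $|m-e_*|\le C\e^2$ from Lemma \ref{level}, so they hold. Part (4) is not needed, since $\mu=1$. In particular $K$ is bounded on $\Sigma^+$, so the solutions there are global.

Section \ref{s5} needs two changes. In \eqref{weak} the right side becomes $C\sigma\|\nabla\phi\|_\infty$. In the claim which follows it, $v_n\rightharpoonup W$ with equal masses, so $v_n\to W$ in $L^2$ and in $L^q$. The energy bound then gives convergence in $H^1$. The second change is that \eqref{BP} becomes $|B|\le C\sqrt\Theta$ and $|P|\le C\e^{-1}\sqrt\Theta$. We take $\eta=\e^2$, so that $|B|+|P|\le C\e$ on $\mathcal R$. This is small compared with the gain $\kappa$ in \eqref{gain}. Hence Proposition \ref{blow} holds, and the dichotomy is proved.

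\smallskip\noindent\textbf{The data $u_0=A\varphi_\omega$.} As $\omega\to\infty$, the functions $\omega^{-1/(q-2)}\varphi_\omega(\cdot/\sqrt\omega)$ converge to $W$ in $H^1$ up to translations, by concentration compactness (see e.g.\ \cite{NW}). So there is $A_0$ such that $E(u_0)<0$ for $A\ge A_0$ and large $\omega$. In that case $P'\le2(\theta E(u)+\Lambda d)\le2\theta E(u_0)<0$, and $T<\infty$ as in \cite{Ka}.

Let $1<A\le A_0$. The mass $c$ of $u_0$ tends to $0$ as $\omega\to\infty$, uniformly in $A$. In the original variables put
\[
\mathcal N(v)=K(v)+\omega\int|v|^2-\int|v|^q,\qquad\mathcal A(v)=E(v)+\frac\omega2\int|v|^2 .
\]
We have $\mathcal A(u_0)<\mathcal A(\varphi_\omega)=\inf\{\mathcal A(v):v\ne0,\ \mathcal N(v)=0\}$. Therefore
\begin{equation}\label{neh}
E>E(u_0)+\big(\mathcal A(\varphi_\omega)-\mathcal A(u_0)\big)/2\qquad\text{on }S_c\cap\{\mathcal N=0\}.
\end{equation}
Now $\mathcal N(\sqrt c\,e_1)>0$, whereas $\mathcal N<0$ at $u_0$ and eventually on every escaping path. By \eqref{neh}, $u_0\in\Sigma$.

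Suppose that $u_0\in\Sigma^+$, and pass to the rescaled variables. The rescaled kinetic energy is $A^r(K_*+o(1))$ for some $r=r(N,q)>0$. So $y(u_0)\ge-o(1)$, while $y(u_0)\le\e$ by Proposition \ref{static}(3). Hence $u_0$ is close to $\Z$. Since $u_0\notin\Sigma^-$, Lemma \ref{local}(2) joins $u_0$ to $\sqrt c\,e_1$ by a path on which $E\le E(u_0)$. This path crosses $\{\mathcal N=0\}$, which contradicts \eqref{neh}. Thus $u_0\in\Sigma^-$, and every maximal solution blows up in finite time. \qed

\end{document}
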